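\documentclass[12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\newtheorem{remark}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\lm}{\lambda}
\newcommand{\s}{\sigma}
\newcommand{\p}{\pi_M}
\newcommand{\dk}{\Delta(K)}
\DeclareMathOperator{\Cav}{Cav}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\dist}{dist}
\newcommand{\ccv}{(\Cav u)(\pi_M)}

\begin{document}

\title{Absorbing Sets in Markovian Persuasion: A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A sender observes an irreducible and aperiodic Markov chain and decides, period
after period, what to tell a receiver about it. Lehrer and Shaiderman proved
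that a patient sender approaches the static persuasion value at the stationary
distribution if and only if a certain contact set contains an absorbing set. We
give a short proof of this theorem that uses no dynamic programming, no
finite-horizon games and no optimal strategies, and does not presuppose that the
discounted values converge. Necessity follows from Jensen's inequality applied
to a single distance function, and sufficiency from an explicit strategy. We
also recover the existence of the asymptotic value, with a formula and a sharp
rate of convergence.
\end{abstract}

\maketitle

\section{Introduction}

Bayesian persuasion asks what an informed sender can gain by committing to the
way he informs a receiver. In the static problem of Kamenica and Gentzkow
\cite{KG} the answer is $(\Cav u)(p)$. Here $p$ is the prior, $u$ is the
sender's payoff as a function of the receiver's belief, and $\Cav u$ is the
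smallest concave function above $u$.

When the state follows a Markov chain and the interaction is repeated, whatever
the receiver learns today also shapes her belief tomorrow. A patient sender may
then fall short of the static value at the stationary distribution. The main
theorem of Lehrer and Shaiderman \cite[Theorem 2]{LS} says exactly when he does
not. Consider the beliefs at which $u$ touches a hyperplane supporting $\Cav u$
at the stationary distribution. The static value is reached if and only if some
non-empty set of such beliefs is \emph{absorbing}, meaning that the transition
matrix maps it into its own convex hull.

The original proof\footnote{Our description follows the arXiv version of
November 2021. The authors' later account in \cite{LS2} derives the convergence
of the values from a uniform Tauberian theorem and a recursion for the
finite-horizon values.} first shows that the discounted values converge to a
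constant. This takes the Bellman equation, concavity and subadditivity of the
finite-horizon values, a block strategy based on mixing times, and a comparison
of discounted and arithmetic averages. Sufficiency is then deduced from a closed
formula for the value at special priors. For necessity, the limiting equality is
transferred to every finite horizon and then to a fixed discount factor, and the
absorbing set is read off an exactly optimal strategy.

We replace this chain of arguments by two observations. First, the discounted
distributions of the receiver's posteriors have limit points as the sender grows
patient, and \emph{the support of any such limit is absorbing}, whatever
strategies he uses. To see this one applies Jensen's inequality to the distance
from the convex hull of the support. Second, after a bounded number of silent
periods \emph{any prescribed belief can be induced with probability bounded away
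from zero}. The sender can therefore enter an absorbing set in bounded expected
time, and then stay in it. The first observation gives necessity and the second
gives sufficiency.

Our second result is not needed for the main theorem. It recovers the existence
of the asymptotic value \cite[Theorem 1]{LS} from the same two tools and the
Bellman equation. It also expresses the gap between the static and the
asymptotic value in terms of the primitives, a question raised in the arXiv
version of \cite{LS}. The rate of convergence we obtain is $O(1-\lm)$, where
$\lm$ is the discount factor. For continuous $u$ this removes a logarithmic
factor from the bound of Shaiderman \cite{Sh}.

The closest work is of course \cite{LS}. Besides the model and the theorem, we
take from it two elementary steps, both proved again below: the way to keep the
posteriors in an absorbing set once they are there, and the passage to a
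countable subset. Shaiderman \cite{Sh} shows that the value at the stationary
distribution is monotone in $\lm$. This could shorten the original proof of
necessity, but it is itself proved through an auxiliary zero-sum stochastic
game, and we do not use it.

Our tools are classical. Limits of occupation measures and bounds on the
oscillation of discounted values are standard for Markov decision processes
\cite{ABFGM,Borkar}, and the second observation is Doeblin's minorization
combined with the splitting lemma of Aumann and Maschler \cite{AM}. Renault and
Venel \cite{RV} characterize long-run values by invariant measures. P\k{e}ski
and Toikka \cite{PT} do so for zero-sum games with an ergodic state, using
distributions of beliefs that are mean-preserving spreads of their own shift.
Our formula for the asymptotic value is the persuasion counterpart of theirs.
What we add is the link between such distributions and absorbing sets, and the
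short proof that results. For optimal policies in particular Markovian
environments, see Ely \cite{Ely}, Renault, Solan and Vieille \cite{RSV}, and
Ashkenazi-Golan et al.\ \cite{AHNS}.

Section \ref{sec:model} recalls the model, and Section \ref{sec:main} states the
main theorem. Section \ref{sec:additional} deals with the asymptotic value in
general. Both theorems are proved in Section \ref{sec:proofs}.

\section{The Model}\label{sec:model}

The state $(X_n)_{n\ge1}$ is a Markov chain on $K=\{1,\dots,k\}$ with initial
law $p\in\dk$ and an irreducible and aperiodic transition matrix $M$. Beliefs
are row vectors, and $\p$ denotes the stationary distribution.

In period $n$ the sender observes $X_n$ and sends a signal $s_n$ from a finite
set $S$ with $|S|\ge k$. He is committed to a \emph{strategy} $\s=(\s_n)$, where
$\s_n:(K\times S)^{n-1}\times K\to\Delta(S)$ gives the law of $s_n$ as a
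function of the past and of the current state. The receiver knows $\s$ and sees
only the signals. Her \emph{posterior} $p_n\in\dk$ is the conditional law of
$X_n$ given $s_1,\dots,s_n$. Her action depends on $p_n$ alone and gives the
sender the expected payoff $u(p_n)$, where $u:\dk\to\R$ is continuous. For
$\lm\in[0,1)$ the sender's payoff and value are
\[
\gamma_\lm(p,\s)=(1-\lm)\sum_{n=1}^\infty\lm^{n-1}\,\E_{p,\s}\,u(p_n),
\qquad v_\lm(p)=\sup_\s\gamma_\lm(p,\s).
\]

\begin{example}\label{ex:1}
We borrow the running example of \cite{LS}. There are two states, and a belief
is identified with the probability $x$ of the first. Let
\[
u(x)=x\left(2-3\left|x-\tfrac12\right|\right)+\frac{x(1-x)}{10},
\qquad M=\begin{pmatrix}0.1&0.9\\0.6&0.4\end{pmatrix}.
\]
The matrix moves $x$ to $0.6-0.5x$, and the stationary belief is $0.4$.
\end{example}

\section{The Main Theorem}\label{sec:main}

\subsection{$M$-absorbing sets and contact sets.}
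The following notions are those of \cite{LS}.

\begin{definition}
A set $C\subseteq\dk$ is \emph{$M$-absorbing} if it is non-empty and
$\{qM:q\in C\}\subseteq\conv(C)$.
\end{definition}

For $z\in\R^k$ put $f_z(q)=\ccv+\langle z,q-\p\rangle$, and let
\[
\Lambda=\{z\in\R^k: f_z\ge\Cav u\text{ on }\dk\}.
\]
This set is non-empty, because $\Cav u$ is concave and $\p$ lies in the relative
interior of $\dk$. For $z\in\Lambda$ define the \emph{loss} and the
\emph{contact set} by
\[
g_z=f_z-u\ge0,\qquad A_z=\{q\in\dk: g_z(q)=0\}.
\]

\subsection{The characterization.}

\begin{theorem}[Lehrer and Shaiderman]\label{thm:main}
These three conditions are equivalent:
\begin{itemize}
\item[(i)] $\lim_{\lm\to1^-}v_\lm(p)=\ccv$ for every $p\in\dk$.
\item[(ii)] For some $z\in\Lambda$, the set $A_z$ has an $M$-absorbing subset.
\item[(iii)] For all $z\in\Lambda$, the set $A_z$ has a countable $M$-absorbing
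subset.
\end{itemize}
\end{theorem}

\begin{example}[Example \ref{ex:1}, continued]
The supporting line at $0.4$ is $f_z(x)=2.05x$, so $\ccv=0.82$. The loss is
$2.9x(0.5-x)$ on $[0,0.5]$ and $3.1x(x-0.5)$ on $[0.5,1]$. Thus $A_z=\{0,0.5\}$.
Since $0$ moves to $0.6$ and $0.5$ moves to $0.35$, no subset of $A_z$ is
$M$-absorbing, and (i) fails.
\end{example}

\section{An Additional Result: The Asymptotic Value}\label{sec:additional}

Let $\I$ be the set of Borel probability measures $\mu$ on $\dk$ such that
\begin{equation}\label{eq:I}
\int h(qM)\,d\mu(q)\le\int h\,d\mu
\quad\text{for every continuous convex }h:\dk\to\R.
\end{equation}
This set is weakly compact and contains the point mass at $\p$. Since $M$ is
irreducible and aperiodic, we may fix, for the rest of the paper, $N\ge1$ and
$\beta\in(0,1)$ such that all entries of $M^N$ are at least $\beta$
\cite[Proposition 1.7]{LP}.

\begin{theorem}\label{thm:value}
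Let $v_\infty=\max_{\mu\in\I}\int u\,d\mu$. For all $p\in\dk$ and $\lm\in[0,1)$,
\begin{equation}\label{eq:rate}
|v_\lm(p)-v_\infty|\le\frac{N}{\beta}\,(\max u-\min u)\,(1-\lm).
\end{equation}
Moreover, for every $z\in\Lambda$,
\begin{equation}\label{eq:gap}
\ccv-v_\infty=\min_{\mu\in\I}\int g_z\,d\mu\ \ge\ 0.
\end{equation}
\end{theorem}

The order $1-\lm$ cannot be improved in general. Indeed, if all rows of $M$
equal $\p$, then $v_\lm(p)=(1-\lm)(\Cav u)(p)+\lm\ccv$.

\section{Proofs}\label{sec:proofs}

The proof of Theorem \ref{thm:main} relies on the following textbook facts.
\begin{itemize}
\item For every $p\in\dk$ we have $pM^n\to\p$ \cite[Theorem 4.9]{LP}.
\item If $C\subseteq\dk$, each point of $\conv(C)$ is a convex combination of at
most $k$ points of $C$. If $C$ is compact, so is $\conv(C)$
\cite[Theorems 17.1 and 17.2]{Rock}.
\item Every sequence of probability measures on $\dk$ has a weakly convergent
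subsequence \cite[Theorem 5.1]{Bill}.
\item A continuous non-negative function has integral zero if and only if it
vanishes on the support of the measure.
\end{itemize}

We first recall how beliefs evolve. Let $r_n$ be the \emph{prior} of period $n$,
that is, the law of $X_n$ given $s_1,\dots,s_{n-1}$. Under any strategy, the
Markov property and the law of iterated expectations give
\begin{equation}\label{eq:beliefs}
r_1=p,\qquad r_{n+1}=p_nM,\qquad \E(p_n\mid s_1,\dots,s_{n-1})=r_n .
\end{equation}
In particular $\E\,p_n=pM^{n-1}$. Conversely, suppose that
$r_n=\sum_i\alpha_iq_i$ is a convex combination of at most $k$ beliefs. If in
state $\ell$ the sender sends the $i$th signal with probability
$\alpha_iq_i^\ell/r_n^\ell$ (any lottery will do if $r_n^\ell=0$), then by
Bayes' rule this signal has probability $\alpha_i$ and leads to $p_n=q_i$. This
is called a \emph{split} of $r_n$ \cite{AM}.

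Our two tools are the inequalities \eqref{eq:jensen} and \eqref{eq:doeblin}
below. Define the \emph{occupation measure} $\mu_{\lm,p,\s}$, a probability
measure on $\dk$, by
\[
\int h\,d\mu_{\lm,p,\s}=(1-\lm)\sum_{n=1}^\infty\lm^{n-1}\,\E_{p,\s}\,h(p_n).
\]
Let $h\ge0$ be continuous and convex. By \eqref{eq:beliefs} and Jensen's
inequality, $\E\,h(p_nM)\le\E\,h(p_{n+1})$. Multiplying by $(1-\lm)\lm^n$ and
summing over $n\ge1$, we get
\begin{equation}\label{eq:jensen}
\lm\int h(qM)\,d\mu_{\lm,p,\s}(q)\le\int h\,d\mu_{\lm,p,\s}.
\end{equation}
Next, every coordinate of $rM^N$ is at least $\beta$ when $r\in\dk$. So,
coordinate by coordinate,
\begin{equation}\label{eq:doeblin}
rM^N\ge\beta a\qquad\text{for all }r,a\in\dk.
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $z\in\Lambda$ and $p\in\dk$. Since $u=f_z-g_z$ and $f_z$ is affine,
\[
v_\lm(p)=(1-\lm)\sum_{n=1}^\infty\lm^{n-1}f_z(pM^{n-1})
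-\inf_\s\int g_z\,d\mu_{\lm,p,\s}.
\]
The first term tends to $f_z(\p)=\ccv$ as $\lm\to1^-$. Hence
\begin{equation}\label{eq:loss}
v_\lm(p)\to\ccv\quad\Longleftrightarrow\quad
\inf_\s\int g_z\,d\mu_{\lm,p,\s}\to0.
\end{equation}

\medskip
\noindent(i)$\Rightarrow$(iii). Fix $z\in\Lambda$ and any $p$. By
\eqref{eq:loss} there are $\lm_j\to1$ and strategies $\s_j$ with
$\int g_z\,d\mu_{\lm_j,p,\s_j}\to0$. Along a subsequence these measures converge
weakly to a probability measure $\mu$. Let $C$ be its support, a non-empty
compact set. Since $\int g_z\,d\mu=0$, we have $C\subseteq A_z$.

The function $h(q)=\dist(q,\conv(C))$ is continuous, convex and non-negative,
and it vanishes on $C$. Passing to the limit in \eqref{eq:jensen} gives
\[
\int h(qM)\,d\mu(q)\le\int h\,d\mu=0.
\]
Thus $h(qM)=0$ for every $q\in C$. As $\conv(C)$ is closed, $C$ is
$M$-absorbing.

For each $q\in C$ choose a finite set $F(q)\subseteq C$ with
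$qM\in\conv(F(q))$. Let $C_0$ consist of one point of $C$, and put
$C_{m+1}=\bigcup_{q\in C_m}F(q)$. Then $\bigcup_mC_m$ is a countable
$M$-absorbing subset of $A_z$.

\medskip
\noindent(iii)$\Rightarrow$(ii). This holds because $\Lambda\ne\emptyset$.

\medskip
\noindent(ii)$\Rightarrow$(i). Let $C\subseteq A_z$ be $M$-absorbing, and fix
$a\in C$ and $p\in\dk$. Let $\s$ act as follows in a period whose prior is $r$.
\begin{itemize}
\item[(a)] If $r\in\conv(C)$, split $r$ into at most $k$ points of $C$.
\item[(b)] If $r\notin\conv(C)$ and $r\ge\beta a$, split $r$ into $a$ and
$(r-\beta a)/(1-\beta)$, with weights $\beta$ and $1-\beta$.\footnote{This case
arises only if $k\ge2$, so two signals are available.}
\item[(c)] Otherwise, reveal nothing.
\end{itemize}
Let $T$ be the first period with $p_T\in C$. Since $C$ is $M$-absorbing, rule
(a) applies in all later periods. Hence $p_n\in C$ and $g_z(p_n)=0$ for all
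$n\ge T$.

Consider any history of signals, and let $r$ be the prior that follows it. As
long as (c) is used, the successive priors are $r,rM,rM^2,\dots$, and by
\eqref{eq:doeblin} rule (c) does not apply at $rM^N$. So (a) or (b) is used
within $N+1$ periods, and its first use puts the posterior in $C$ with
probability at least $\beta$. Therefore $\PP(T>j(N+1))\le(1-\beta)^j$ for all
$j\ge0$, and $\E\,T\le(N+1)/\beta$. It follows that
\[
0\le\int g_z\,d\mu_{\lm,p,\s}\le(1-\lm)\,\|g_z\|_\infty\,\frac{N+1}{\beta},
\]
and \eqref{eq:loss} gives (i).
\end{proof}

\begin{remark}
The proof shows slightly more. To obtain (iii) it is enough to have the limit in
(i) for one prior and along one sequence $\lm_j\to1$. Also, Theorem
\ref{thm:main} holds when $u$ is only bounded and upper semicontinuous, as
happens when the receiver has finitely many actions and breaks ties in the
sender's favor. Indeed, $g_z$ is then lower semicontinuous. So weak convergence
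still gives $\int g_z\,d\mu=0$, and $A_z$, being closed and of full measure,
still contains the support of $\mu$. The rest is unchanged.
\end{remark}

For Theorem \ref{thm:value} we need one more standard fact. If $G$ is continuous
on $\dk$, then so is $\Cav G$, and every $r\in\dk$ has a split
$r=\sum_{i\le k}\alpha_iq_i$ with $(\Cav G)(r)=\sum_i\alpha_iG(q_i)$. This
follows from \cite[Corollaries 17.1.5 and 17.2.1, Theorem 10.2]{Rock} and the
compactness of the set of splits of $r$.

\begin{proof}[Proof of Theorem \ref{thm:value}]
Fix $\lm$ and write $\phi(q)=qM$. We begin with the usual derivation of the
Bellman equation (cf.\ \cite{Ely,RSV}). The map
$w\mapsto\Cav\big((1-\lm)u+\lm\,w\circ\phi\big)$ is a contraction of the space
of continuous functions on $\dk$ with the supremum norm. Its fixed point $w$ is
concave and satisfies
\begin{equation}\label{eq:super}
w\ge(1-\lm)u+\lm\,w\circ\phi.
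\end{equation}
By \eqref{eq:beliefs}, Jensen's inequality and \eqref{eq:super}, every strategy
satisfies
\begin{equation}\label{eq:step}
\E\,w(r_n)\ge(1-\lm)\,\E\,u(p_n)+\lm\,\E\,w(r_{n+1}).
\end{equation}
Equality holds for a strategy $\s^*$ that always uses a split attaining the
concavification. Multiplying by $\lm^{n-1}$ and summing shows that $w=v_\lm$. We
shall prove that $v_\infty$ lies between $\min w$ and $\max w$, and that these
two numbers are close.

Let $\mu\in\I$. Integrating \eqref{eq:super} and applying \eqref{eq:I} to $-w$
gives $\int w\,d\mu\ge\int u\,d\mu$. Hence $v_\infty\le\max w$.

Under $\s^*$, put $b_n=\E\,w(r_n)$. Equality in \eqref{eq:step} reads
\[
\E\,u(p_n)=b_n+\frac{\lm}{1-\lm}\,(b_n-b_{n+1}).
\]
The differences $b_n-b_{n+1}$ have bounded partial sums, so their
$\rho$-discounted average tends to $0$ as $\rho\to1^-$. As $b_n\ge\min w$, any
weak limit point $\mu$ of $\mu_{\rho,p,\s^*}$ as $\rho\to1^-$ satisfies
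$\int u\,d\mu\ge\min w$. By \eqref{eq:jensen}, $\mu$ satisfies \eqref{eq:I} for
non-negative $h$, and hence, adding a constant, for all continuous convex $h$.
So $\mu\in\I$ and $v_\infty\ge\min w$.

Put $\eta=(1-\lm)(\max u-\min u)$. Since $w=v_\lm\le\max u$, inequality
\eqref{eq:super} implies $w\ge w\circ\phi-\eta$. Let $r$ minimize $w$ and let
$a$ maximize it. By \eqref{eq:doeblin}, $rM^N=\beta a+(1-\beta)a'$ for some
$a'\in\dk$. Concavity now gives
\[
\min w\ge w(rM^N)-N\eta\ge\beta\max w+(1-\beta)\min w-N\eta.
\]
Thus $\max w-\min w\le N\eta/\beta$, which proves \eqref{eq:rate}.

Finally, apply \eqref{eq:I} to the coordinate functions and their negatives.
This shows that the mean of any $\mu\in\I$ is fixed by $M$, so it equals $\p$.
Hence $\int u\,d\mu=\ccv-\int g_z\,d\mu$, and \eqref{eq:gap} follows.
\end{proof}

\end{document}
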